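\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\eproof{$\Box$ \medskip}
\newcommand{\Real}{\mathbb R}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\F}{\mathcal F}
\newcommand{\Pl}{\mathcal P}
\newcommand{\Ha}{\mathcal H}

\title{There are only two orthospectrum identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The identities of Basmajian and of Bridgeman and Kahn compute the boundary volume and the volume of a compact hyperbolic $n$-manifold with totally geodesic boundary as sums over its orthospectrum. We prove that in every dimension $n\geq 2$ there are no others. If the sum of a continuous function with the natural decay is determined by the volume of the manifold and the isometry type of its boundary, then the function is a linear combination of the two known ones. In particular, no combination of the higher moments of the boundary hitting function is determined by these data. We further show that new identities do appear once geodesics are allowed to reflect. In odd dimensions, Basmajian's identity is the first of an infinite sequence of identities over closed billiard trajectories.
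\end{abstract}

\section{Introduction}
Throughout this paper, $X$ denotes a compact connected orientable hyperbolic $n$-manifold, $n \geq 2$, whose boundary is non-empty and totally geodesic. The geodesic arcs that meet $\partial X$ at right angles at both ends are the {\em orthogeodesics} of $X$. The list $L_X$ of their lengths, with multiplicity, is the {\em orthospectrum}.

Two identities are known for $L_X$. Write $V_{n-1}(r)$ for the volume of a ball of radius $r$ in $\Hyp^{n-1}$. By projecting the components of the boundary of the universal cover onto one another, Basmajian \cite{Bas93} proved
\begin{equation}
\Vol(\partial X) = 2\sum_{l\in L_X} b(l), \qquad b(l) = V_{n-1}\left(\log\coth\frac l2\right).
\label{bas}
\end{equation}
By sorting unit tangent vectors according to the homotopy class of the chord they determine, Bridgeman \cite{B11} for surfaces, and Bridgeman and Kahn \cite{BK10} in general, proved
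\begin{equation}
\Vol(T_1(X)) = \sum_{l\in L_X} H_n(l).
\label{bk}
\end{equation}
Here $H_n$ is an explicit smooth function. For $n=2$ it is a multiple of the Rogers dilogarithm of $1/\cosh^2(l/2)$.

Later constructions have led back to these two functions. Calegari \cite{Cal10} obtained a volume identity from a different decomposition, and Masai and McShane \cite{MM13} proved that its summand agrees with that of (\ref{bk}). Bridgeman and Tan \cite{BT14} placed both identities in a single sequence. They showed that the $k$-th moment of the length of a chord of $X$, taken with respect to Liouville measure, has the form
$$M_k(X) = \sum_{l\in L_X}F_{n,k}(l)$$
with $F_{n,k}$ smooth, where $F_{n,0}$ is a multiple of $b$ and $F_{n,1}=H_n$. They also showed that the average time $A(X)$ for the geodesic flow to reach the boundary is $M_2(X)/2M_1(X)$, and they raised the possibility that the higher moments carry further invariants of $X$.

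This leaves a basic question. Are (\ref{bas}) and (\ref{bk}) the beginning of a longer list, or are they everything? We show that they are everything, and the proof explains the number two. Any identity must solve the square of a renewal equation, and the renewal equation itself has only one solution up to scale.

\section{Orthospectrum identities}
Let $\F$ be the space of continuous functions $f:(0,\infty)\to\Real$ such that
$$f(l) = O(e^{-\sigma l}) \ \mbox{ as } l\to\infty, \qquad \mbox{for every } \sigma<n-1.$$
No condition is imposed at $l=0$. The exponential growth rate of $L_X$ is always less than $n-1$, so for $f\in\F$ the sum
$$S_f(X) = \sum_{l\in L_X}f(l)$$
converges absolutely for every $X$. All the functions $F_{n,k}$ belong to $\F$ (Lemma \ref{growth}).

\begin{theorem}[Main Theorem]
Let $n\geq2$ and $f\in\F$. The following are equivalent.
\begin{enumerate}
\item $S_f(X)=S_f(X')$ whenever $X$ and $X'$ have the same volume and isometric boundaries.
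\item $f$ is a linear combination of $b$ and $H_n$.
\end{enumerate}
\label{main}
\end{theorem}

Condition (1) does not ask for a formula of any particular shape. It allows $S_f(X)$ to be an arbitrary function of the volume and of the boundary as a Riemannian manifold. For $n=2$ it says that $S_f$ is constant on each moduli space of surfaces with prescribed boundary lengths. For $n\geq 3$ there are no deformations and only countably many ortholengths occur, but the conclusion is the same.

\begin{corollary}
Let $n\geq 2$, and let $c_2,\ldots,c_r$ be real numbers, not all zero. There are manifolds $X,X'$ with the same volume and isometric boundaries on which $\sum_{k=2}^r c_kM_k$ takes different values. In particular, the volume and the boundary do not determine the average hitting time $A(X)$.
\label{moments}
\end{corollary}

Thus the higher moments are new invariants, linearly independent modulo all functions of the volume and the boundary. As $M_k/\Vol$ is unchanged by finite covers, $X$ and $X'$ are incommensurable. This should be compared with the theorem of Douba and Vargas Pallete \cite{DVP26} that for $n\geq3$ infinitely many commensurability classes share the same ratio $\Vol(\partial X)/\Vol(X)$.

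By the Main Theorem, a new identity valid for all $X$ needs a different index set. Our second result supplies one. An orthogeodesic, travelled back and forth, is a closed billiard trajectory with two bounces, and we now allow more bounces.

A {\em cycle of period $2k$} is a sequence $(P_0,\ldots,P_{2k-1})$ of boundary components of the universal cover $\tilde X\subset \Hyp^n$ in which cyclically consecutive terms are distinct. Let $\mathcal B_{2k}$ be the set of these cycles modulo $\pi_1(X)$. If $r_j$ is the reflection in $P_j$, then $\gamma=r_0r_1\cdots r_{2k-1}$ is loxodromic. Its axis folds to a null-homotopic closed billiard trajectory in $X$ with $2k$ bounces. Let $J_\gamma$ be the derivative of $\gamma$ at its attracting fixed point, which records the length and holonomy of the trajectory. For $n=2m+1$ put
$$\Theta(\gamma) = \frac{\tr\Lambda^mJ_\gamma+2\sum_{j=m+1}^{2m}(-1)^{j-m}\tr\Lambda^jJ_\gamma}{\det(1-J_\gamma)}.$$

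\begin{theorem}
Let $n$ be odd. For every $k\geq1$,
$$\sum_{\mathcal B_{2k}}\Theta(\gamma) = |\chi(\partial X)|,$$
and the sum converges absolutely. For $k=1$ this is Basmajian's identity. For $n=3$, with $\lambda(\gamma)$ the complex length of $\gamma$, it reads
$$\sum_{\mathcal B_{2k}}\operatorname{Re}\frac{1}{e^{\lambda(\gamma)}-1} = \frac{|\chi(\partial X)|}{2}.$$
\label{billiard}
\end{theorem}

{\bf Scope and earlier ideas:} The Main Theorem concerns one function summed over all orthogeodesics of all manifolds of a given dimension. It does not classify identities that hold on a single moduli space, or identities such as those of McShane \cite{McS98} and Luo and Tan \cite{LT14} whose index sets are selected topologically. We know of no earlier classification of orthospectrum identities in any dimension.

Our manifolds are glued from arithmetic pieces in the manner of Gromov and Piatetski-Shapiro \cite{GPS88}. The uniqueness statement in section \ref{unique} is of Choquet--Deny type \cite{CD60}, and we prove it with the contraction argument behind Harris' ergodic theorem (see \cite{HM11}). The involution used for Theorem \ref{billiard} is, for $n=3$, a form of the classical Grunsky equality (see \cite{BS51}), and the trace that we take of it is Atiyah's \cite{At76}.

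\section{Sums are finite}
We write $\lesssim$ for an inequality that holds up to a positive constant factor. The group $\pi_1(X)$ acts cocompactly on the convex set $\tilde X$. By Sullivan \cite{Sul79,Sul84}, its limit set has Hausdorff dimension $\delta(X)<n-1$, and a ball of radius $r$ contains $O(e^{\delta(X)r})$ points of an orbit. In particular the limit set has measure zero. We call a totally geodesic hyperplane of $\Hyp^n$ a {\em plane}.

\begin{lemma}
Let $\Pl$ be the set of lifts of $\partial X$ and of finitely many disjoint embedded closed totally geodesic hypersurfaces in the interior of $X$. Let $\sigma>\delta(X)$. Then $\sum_{U\in\Pl}e^{-\sigma d(x,U)}$ converges locally uniformly in $x$ and is bounded on $\tilde X$. For $P\in\Pl$, the sum of $e^{-\sigma d(P,U)}$ over the $\Stab(P)$-orbits of planes $U\in\Pl$ is finite.
\label{sum}
\end{lemma}

{\bf Proof:} The point of $U$ closest to $x$ lies within $\operatorname{diam}(X)$ of an orbit point, and each orbit point is that close to boundedly many planes of $\Pl$. So the first sum converges by the orbit count. Moving $x$ a bounded distance changes each term by a bounded factor. This gives local uniformity and, by cocompactness, boundedness. For the second sum, choose representatives $U$ whose common perpendicular with $P$ has its foot in a compact fundamental domain for $\Stab(P)$. \eproof

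Given disjoint planes $P,Q$, we say that $U$ is {\em behind} $P$ if it lies in the closed half-space bounded by $P$ that does not contain $Q$. The case $U=P$ is allowed.

\begin{lemma}
Let $P,Q$ be planes with common perpendicular $[x,y]$ of length $l\geq l_0>0$. If $U$ is behind $P$ and $V$ is behind $Q$, then
$$d(U,V)\geq d(U,x)+l+d(y,V)-c,$$
where $c$ depends only on $l_0$.
\label{behind}
\end{lemma}

{\bf Proof:} Let $x'\in P$ and $y'\in Q$ be at distances $\rho,\rho'$ from $x,y$. For some angle $\theta$,
$$\cosh d(x',y') = \cosh l\cosh\rho\cosh\rho'-\sinh\rho\sinh\rho'\cos\theta\geq(\cosh l-1)\cosh\rho\cosh\rho'.$$
Hence
\begin{equation}
d(x',y')\geq\rho+l+\rho'-c.
\label{cross}
\end{equation}
Apply this to the points where a segment from $U$ to $V$ meets $P$ and $Q$, and use the triangle inequality. \eproof

\begin{lemma}
For $l\geq1$ we have $l^ke^{-(n-1)l}\lesssim F_{n,k}(l)\lesssim l^ke^{-(n-1)l}$. In particular the functions $F_{n,k}$, $k \geq 0$, are linearly independent elements of $\F$.
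\label{growth}
\end{lemma}

{\bf Proof:} By definition \cite{BT14}, $F_{n,k}(l)$ is the Liouville integral of $L^k$ over the geodesics that cross two planes at distance $l$, where $L$ is the distance between the crossing points $x',y'$. As $L\geq l$, we have $F_{n,k}\geq l^kF_{n,0}$, and $F_{n,0}$ is a multiple of $b$, which is comparable to $e^{-(n-1)l}$. This gives the lower bound.

In the coordinates $(x',y')$, the Liouville measure is a constant times $\cos\theta\cos\theta'\,dx'dy'/\sinh^{n-1}L$, where $\theta,\theta'$ are the angles with the normals. By (\ref{cross}),
$$F_{n,k}(l)\lesssim\int_0^\infty\!\!\int_0^\infty(l+\rho+\rho')^ke^{-(n-1)(l+\rho+\rho')}e^{(n-2)(\rho+\rho')}d\rho\, d\rho'\lesssim l^ke^{-(n-1)l}.$$
\eproof

\section{Cutting arithmetic manifolds}
We model $\Hyp^n$ on the form $-\sqrt2x_0^2+x_1^2+\cdots+x_n^2$ and let $G$ be its group of orientation-preserving isometries. The subgroup $\Lambda$ of matrices with entries in $\mathbb Z[\sqrt2]$ is a cocompact lattice. The subgroup $G_K$ of matrices with entries in $K=\mathbb Q(\sqrt2)$ is dense in $G$ and commensurates $\Lambda$.

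Let $\Omega_0$ be the half-space $x_n\geq0$ and $P_0$ its boundary. A plane is {\em rational} if it is a $G_K$-translate of $P_0$. The stabilizer in $\Lambda$ of a rational plane acts cocompactly on it, so it and its finite index subgroups are quasiconvex.

Bergeron, Haglund and Wise \cite{BHW11} proved that the quasiconvex subgroups of $\Lambda$ are separable. Minasyan \cite{Min06} proved that in a hyperbolic group with this property, products of quasiconvex subgroups are separable. We use their results in the following form.

\begin{theorem}[\cite{BHW11,Min06}]
Let $\Lambda_1,\Lambda_2$ be quasiconvex subgroups of $\Lambda$, and let $\gamma\in\Lambda-\Lambda_1\Lambda_2$. Then $\gamma\notin\Lambda_1N\Lambda_2$ for some finite index normal subgroup $N$ of $\Lambda$.
\label{sep}
\end{theorem}

The same then holds within any subgroup of $\Lambda$ containing $\Lambda_1$ and $\Lambda_2$, by intersecting $N$ with it.

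\begin{lemma}
Let $\Omega_1,\ldots,\Omega_p$ be half-spaces at positive distance from one another, bounded by rational planes $P_1,\ldots,P_p$. Let $\Lambda'$ have finite index in $\Lambda$. There is a manifold $Z$ with $\pi_1(Z)\subset\Lambda'$ whose universal cover lies outside the interiors of the $\Omega_i$ and has the $P_i$ as boundary planes. The $P_i$ project to distinct components of $\partial Z$.
\label{cut}
\end{lemma}

{\bf Proof:} Let $\Lambda_i$ be the stabilizer of $\Omega_i$ in $\Lambda$. By cocompactness, the $\gamma \in \Lambda$ for which $\gamma P_j$ meets $P_i$ form finitely many double cosets $\Lambda_i\gamma\Lambda_j$. None of them contains the identity, except for $\Lambda_i$ itself when $i=j$. The $\gamma$ for which $\gamma P_j$ meets the interior of one of the common perpendiculars of $P_1,\ldots,P_p$ form finitely many cosets $\gamma\Lambda_j$. None of these contains the identity.

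By Theorem \ref{sep} and Selberg's lemma, some torsion-free finite index subgroup $\Gamma\subset\Lambda'$ misses all the listed sets other than the $\Lambda_i$. The $P_i$ then project to disjoint embedded two-sided hypersurfaces of $\Hyp^n/\Gamma$, and the common perpendiculars cross none of them. Cut along these hypersurfaces and let $Z$ be the component containing the perpendiculars. \eproof

{\bf The cap:} We apply the lemma to the half-space opposite $\Omega_0$ and to one further half-space inside $\Omega_0$. This gives a manifold $C$, fixed for the rest of the proof, with at least two boundary components, with $\tilde C\subset\Omega_0$, and with $P_0$ as a boundary plane. We call $C$ the {\em cap}. Let $\Delta$ be the stabilizer of $P_0$ in $\pi_1(C)$, let $\Sigma=P_0/\Delta$, and let $\mathcal L$ be the set of all boundary planes of $\tilde C$.

\begin{lemma}
Let $\Gamma$ have finite index in $\pi_1(C)$, let $\Delta'$ have finite index in $\Gamma\cap\Delta$, and let $\mathcal E\subset\mathcal L-\{P_0\}$ be finite. Then $\Gamma$ has a finite index subgroup $\Gamma'$ with $\Gamma'\cap\Delta=\Delta'$ and $\Gamma'P_0\cap\mathcal E=\emptyset$.
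\label{capcover}
\end{lemma}

{\bf Proof:} The elements of $\Gamma-\Delta'$ that carry $P_0$ into $\mathcal E\cup\{P_0\}$ form finitely many cosets $\gamma\Delta'$. By Theorem \ref{sep} there is a finite index subgroup of $\Gamma$ that contains $\Delta'$ and none of these $\gamma$. \eproof

Call a pair $(g_1,g_2)\in G\times G$ {\em admissible} if $g_1\Omega_0$ and $g_2\Omega_0$ are at positive distance. This is an open condition. Put $\epsilon(P_0)=1$ and $\epsilon(U)=-1$ for the other $U\in\mathcal L$. For $f\in\F$ and an admissible pair, define
$$E_f(g_1,g_2) = \sum_{U,V\in\mathcal L}\epsilon(U)\epsilon(V)\,f\big(d(g_1U,g_2V)\big).$$
By Lemmas \ref{sum} and \ref{behind}, the sum converges absolutely and locally uniformly. Therefore $E_f$ is continuous.

\section{Moving a cap}
We now show that $E_f$ measures the change in $S_f$ when one of two nearby caps is moved to a distant, isometric boundary component.

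\begin{proposition}
Let $(g_1,g_2)\in G_K\times G_K$ be admissible. There are manifolds $X_j,X_j'$ with the same volume and isometric boundaries such that, for all $f\in\F$,
$$\lim_{j\to\infty}\big(S_f(X_j)-S_f(X_j')\big) = E_f(g_1,g_2).$$
\label{move}
\end{proposition}

{\bf Proof:} Put $P=g_1P_0$ and $Q=g_2P_0$.

\medskip
{\bf The pieces:} Choose a third half-space with rational boundary at positive distance from $g_1\Omega_0$ and $g_2\Omega_0$. Lemma \ref{cut} gives a manifold $Z$ with three distinguished boundary components $A=P/\Delta_A$, $B=Q/\Delta_B$ and $W$. The groups $g_1\Delta g_1^{-1}$ and $g_2\Delta g_2^{-1}$ are commensurable with the stabilizers of $P$ and $Q$ in $\Lambda$. By separability we may therefore choose $\Lambda'$ in that lemma so that $\Delta_A\subset g_1\Delta g_1^{-1}$ and $\Delta_B\subset g_2\Delta g_2^{-1}$.

By Lemma \ref{capcover}, $C$ has a finite cover $C_A$ with a boundary component that $g_1$ identifies with $A$. Similarly we obtain $C_B$. Let $X_*$ be the double along $W$ of $Z\cup_AC_A\cup_BC_B$. It has non-empty boundary, because $C$ has a second boundary component. Its only role is to dominate all the sums below by a single convergent one.

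Place $\tilde X_*$ in $\Hyp^n$ so that it contains $\tilde Z$, $g_1\tilde C$ and $g_2\tilde C$. Let $\Pl$ be the set of lifts of $\partial X_*$ and of the hypersurfaces along which $X_*$ was glued. The distances between distinct planes of $\Pl$ have a positive lower bound. Fix $f \in \F$ and $\sigma\in(\delta(X_*),n-1)$. By Lemmas \ref{sum} and \ref{behind}, uniformly in $Q'\in\Pl-\{P\}$,
\begin{equation}
\sum_{\substack{U\in\Pl \text{ behind } P\\ V\in\Pl\text{ behind }Q'}}|f(d(U,V))|\lesssim e^{-\sigma d(P,Q')},
\qquad\mbox{and}\qquad
\sum_{Q'\in\Pl/\Delta_A}e^{-\sigma d(P,Q')}<\infty.
\label{dom}
\end{equation}

\medskip
{\bf The covers:} List the $\Delta_A$-orbits of boundary planes of $\tilde Z$, other than $\Delta_AQ$, as $O_1,O_2,\ldots$. There are lifts of $W$ arbitrarily far from $P$, so we can choose a lift $W^j$ outside $O_1\cup\cdots\cup O_j$.

Let $i\leq j$. If $\gamma Q\in O_i$ with $\gamma \in \pi_1(Z)$, then $\gamma\notin\Delta_A\Delta_B$. If $\gamma W^j\in O_i$, then $\gamma\notin\Delta_A\Stab(W^j)$. By Theorem \ref{sep} there is therefore a finite index normal subgroup $N_j$ of $\pi_1(Z)$ such that the group $\Gamma_j=\Delta_AN_j$ satisfies
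\begin{equation}
(\Gamma_jQ\cup\Gamma_jW^j)\cap(O_1\cup\cdots\cup O_j)=\emptyset.
\label{far}
\end{equation}
Let $Z_j=\tilde Z/\Gamma_j$. The image of $P$ in $Z_j$ is a copy of $A$, which we still call $A$. Let $B_j$ and $W_j$ be the images of $Q$ and $W^j$. Let $Y_j$ be the double of $Z_j$ along $W_j$, and let $\overline B_j$ be the mirror image of $B_j$ in $Y_j$.

Enumerate $\mathcal L-\{P_0\}$. By Lemma \ref{capcover}, choose a finite cover $C_{A,j}$ of $C_A$ with a boundary component identified with $A$, and a finite cover $C_{B,j}$ of $C_B$ with a boundary component identified with $B_j$. Choose them so that none of the first $j$ planes of $\mathcal L-\{P_0\}$ is a lift of these two components.

Let $X_j$ be $Y_j$ with $C_{A,j}$ attached along $A$ and $C_{B,j}$ attached along $B_j$. Let $X_j'$ be $Y_j$ with $C_{A,j}$ attached along $A$ and the mirror image of $C_{B,j}$ attached along $\overline B_j$. Both are connected, and they have the same volume and isometric boundaries. Both map to $X_*$ by local isometries. Their universal covers are thus convex subsets of $\tilde X_*$, bounded by planes of $\Pl$.

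\medskip
{\bf Counting arcs:} Let $(M,B')$ be either $(X_j,B_j)$ or $(X_j',\overline B_j)$. Write $M|A$ for $M$ cut along $A$, and extend $S_f$ additively to disconnected manifolds. Put
$$I(M) = S_f(M)-S_f(M|A)-S_f(M|B')+S_f(M|(A\cup B')).$$
The last three terms are the same in the two cases. For $M|A$ this follows from the mirror symmetry of $Y_j$, and for the other two it is immediate. Hence
$$S_f(X_j)-S_f(X_j') = I(X_j)-I(X_j').$$

By an {\em arc} we mean a geodesic arc in $M$ that is perpendicular to $\partial M\cup A\cup B'$ at both ends. For an arc $\alpha$ put
$$w_A(\alpha) = \mathbf 1[\alpha\mbox{ has no endpoint on }A]-\mathbf 1[\mbox{the interior of $\alpha$ misses }A],$$
and define $w_{B'}$ in the same way. Expanding the product $w_Aw_{B'}$ gives the four terms of $I(M)$, so
$$I(M) = \sum_\alpha w_A(\alpha)w_{B'}(\alpha)f(\operatorname{Length}(\alpha)).$$

Only arcs that meet both $A$ and $B'$ contribute. Such an arc has a subarc joining $A$ to $B'$ whose interior misses $A\cup B'$. The subarc lies in $Y_j$, and is homotopic to an orthogeodesic of $Y_j$ from $A$ to $B'$. These orthogeodesics correspond to the $\Delta_A$-orbits of lifts $Q'$ of $B'$ in $\partial\tilde Y_j$. We say that the subarc has {\em type} $\Delta_AQ'$.

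An arc with a subarc of type $\Delta_AQ'$ lifts to the common perpendicular of a plane $U\in\Pl$ behind $P$ and a plane $V\in\Pl$ behind $Q'$. By (\ref{dom}), the absolute values of the contributions of all such arcs sum to $O(e^{-\sigma d(P,Q')})$, uniformly in $j$.

\medskip
{\bf The limit:} We claim that a fixed orbit $\Delta_AQ'\neq\Delta_AQ$ in $\Pl$ does not occur as a type for large $j$. If $Q'$ bounds $\tilde Z$, it is not a lift of $\overline B_j$, and by (\ref{far}) it is eventually not a lift of $B_j$. Otherwise $Q'$ is separated from $\tilde Z$ by a boundary plane of $\tilde Z$. By (\ref{far}) that plane is eventually not a lift of $W_j$, and then $Q'$ does not lie in $\tilde Y_j$. This proves the claim.

By (\ref{dom}) and dominated convergence, the arcs having a subarc of any type other than $\Delta_AQ$ contribute $o(1)$. The type $\Delta_AQ$ does not occur in $X_j'$, so $I(X_j')\to0$.

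It remains to consider the arcs of $X_j$ with a subarc of type $\Delta_AQ$. Each lifts to the perpendicular between some $U$ behind $P$ and $V$ behind $Q$, and the sum over all such pairs is dominated by (\ref{dom}). By the choice of $C_{A,j}$, each fixed plane of $g_1\mathcal L-\{P\}$ is a boundary plane of $\tilde X_j$ for large $j$. The same holds for $g_2\mathcal L-\{Q\}$. So a fixed pair $(U,V)$ outside $g_1\mathcal L\times g_2\mathcal L$ eventually does not occur.

On the other hand, for large $j$ a fixed pair in $g_1\mathcal L\times g_2\mathcal L$ gives an arc that meets $A\cup B_j$ exactly twice. Distinct pairs give distinct arcs, because the perpendicular from $P$ to $Q$ has trivial stabilizer. For such an arc $w_A=-1$ if $U=P$ and $w_A=1$ otherwise, and likewise for $w_{B_j}$. Dominated convergence now gives $I(X_j)\to E_f(g_1,g_2)$. \eproof

\section{A renewal equation}
Let $a_0\leq a_1\leq\cdots$ be the lengths of the oriented orthogeodesics of $C$ that start on $\Sigma$. These correspond to the $\Delta$-orbits in $\mathcal L-\{P_0\}$. For $l,a>0$ and $r\geq0$, define $\tau=\tau(l,a,r)$ by
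\begin{equation}
\cosh\tau = \cosh l\cosh a+\sinh l\sinh a\cosh r.
\label{tau}
\end{equation}
This is the distance between two planes on opposite sides of a plane $P$, at distances $l$ and $a$ from $P$, whose perpendiculars to $P$ have feet a distance $r$ apart. Indeed, let $x,x'$ be the feet in the hyperboloid model and $\nu$ a unit normal to $P$. The two planes then have unit normals $x\sinh l-\nu\cosh l$ and $x'\sinh a+\nu\cosh a$, whose inner product is $-\cosh\tau$.

We have $\tau\geq l+a$. If $a\geq a_0$ and $l$ is bounded away from $0$, then
\begin{equation}
\tau = l+a+r+O(1).
\label{approx}
\end{equation}
Define
$$Tf(l) = \frac{\Vol(\Sph^{n-2})}{\Vol(\Sigma)}\sum_i\int_0^\infty f(\tau(l,a_i,r))\sinh^{n-2}r\,dr,$$
where $\Vol(\Sph^0)=2$. For $\sigma>\max(\delta(C),n-2)$, both $\sum_i e^{-\sigma a_i}$ and $\int_0^\infty e^{-\sigma r}\sinh^{n-2}r\,dr$ are finite. By (\ref{approx}) it follows that $T$ maps $\F$ into $\F$.

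Let $G_0$ be the stabilizer of $\Omega_0$ in $G$. It contains $\Delta$ as a cocompact lattice. Let $ds$ be the invariant probability measure on $G_0/\Delta$.

\begin{lemma}
Let $g\in G$, and let $U$ be a plane at distance $l>0$ from $g\Omega_0$. For $f\in\F$,
$$\int_{G_0/\Delta}\ \sum_{V\in\mathcal L-\{P_0\}}f(d(U,gsV))\,ds = Tf(l).$$
Furthermore $Tb=b$.
\label{average}
\end{lemma}

{\bf Proof:} The group $\Delta$ acts freely on $\mathcal L-\{P_0\}$, so the sum over each orbit unfolds to an integral over $G_0$. If $V$ is at distance $a_i$ from $P_0$, then $sV$ is determined by the foot of its perpendicular to $P_0$. The unfolded measure pushes forward to $1/\Vol(\Sigma)$ times the volume measure on $P_0$. Using polar coordinates on $gP_0$ about the foot of the perpendicular from $U$ gives the first formula.

For the second, $b(d(U,V))$ is the volume of the orthogonal projection to $U$ of the disk at infinity cut off by $V$. The disks cut off by the planes of $\mathcal L-\{P_0\}$ are disjoint and have full measure in the disk at infinity of $\Omega_0$. So for $f=b$ the integrand equals $b(l)$ for every $s$. \eproof

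\begin{corollary}
If $f\in\F$ satisfies condition {\rm (1)} of the Main Theorem, then $(1-T)^2f=0$.
\label{square}
\end{corollary}

{\bf Proof:} By Proposition \ref{move}, $E_f$ vanishes on the admissible pairs in $G_K\times G_K$. By density and continuity it vanishes on all admissible pairs. Given $l>0$, choose $g_1\Omega_0$ and $g_2\Omega_0$ at distance $l$. Averaging $E_f(g_1,g_2s)$ over $s \in G_0/\Delta$ and using Lemma \ref{average}, we get
$$\sum_{U\in\mathcal L}\epsilon(U)\,\big((1-T)f\big)\big(d(g_1U,g_2P_0)\big)=0.$$
Now replace $g_1$ by $g_1s$ and average again, applying the lemma to $(1-T)f$. The result is $(1-T)^2f(l)=0$. \eproof

{\bf A simple example, dimension three:} For $n=3$ and $f_z(l)=e^{-zl}/\sinh l$, a change of variable gives
$$Tf_z=\mu(z)f_z,\qquad \mu(z)=\frac{2\pi}{z\Vol(\Sigma)}\sum_i\frac{e^{-za_i}}{\sinh a_i}.$$
Basmajian's identity for $\Sigma$ says that $\mu(1)=1$. So $(1-\mu(z))^2$ has a double zero at $z=1$, which produces the solutions $1/(e^{2l}-1)$ and $l/(e^{2l}-1)$. This agrees with the formula of \cite{MM13}, by which $H_3$ is a multiple of $(1+l)/(e^{2l}-1)$.

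\section{The renewal equation has one solution}
\label{unique}
\begin{proposition}
If $f\in\F$ and $Tf=f$, then $f$ is a multiple of $b$.
\label{liouville}
\end{proposition}

{\bf Proof:} As $Tb=b>0$, the operator $h\mapsto T(bh)/b$ is the transition operator of a Markov chain on $(0,\infty)$. The function $h=f/b$ is harmonic for this chain, and $h(l)=O(e^{\eta l})$ for every $\eta>0$. We must show that $h$ is constant.

\medskip
{\bf One step:} Let $l\mapsto l'$ be a step of the chain. We always have $l'\geq l+a_0$. We claim that the following hold uniformly in $l\geq1$.
\begin{enumerate}
\item[(a)] There is a $\kappa>0$ with $\operatorname{Prob}(l'-l>t)\lesssim e^{-\kappa t}$.
\item[(b)] For each $R>0$, the law of $l'-l$ dominates a positive multiple of Lebesgue measure on $[a_0+1,a_0+2+R]$.
\end{enumerate}
For (a), take $0<\kappa<\min(1,n-1-\delta(C))$. As $b(l)$ is comparable to $e^{-(n-1)l}$, equation (\ref{approx}) bounds the expected value of $e^{\kappa(l'-l)}$ by a constant times
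$$\sum_ie^{-(n-1-\kappa)a_i}\int_0^\infty e^{-(1-\kappa)r}dr<\infty.$$
For (b), keep only the term $i=0$ of $T$. By (\ref{tau}), $0<\partial\tau/\partial r\leq1$ for $r>0$, and $\tau=l+a_0$ at $r=0$. So $r\geq1$ on the range in question. On this range $b(\tau)/b(l)$ is also bounded below, and (b) follows.

\medskip
{\bf Crossing a level:} Let $1\leq l<y$. Start the chain at $l$, and let $l_*$ be its first position in $[y,\infty)$. This is reached in a bounded number of steps, so $h(l)$ is the expected value of $h(l_*)$. The positions below $y$ are at least $a_0$ apart, so (a) gives
\begin{equation}
\operatorname{Prob}(l_*-y>t)\lesssim\sum_{j\geq0}e^{-\kappa(t+ja_0)}\lesssim e^{-\kappa t},
\label{over}
\end{equation}
uniformly in $l$ and $y$.

Fix $R$ large. The chain visits $[y-R,y)$ with probability at least $1/2$: either it starts there, or we apply (\ref{over}) at the level $y-R$. From its first such visit it may jump directly to $J_y=[y+a_0+1,y+a_0+2]$. By (b) there is therefore a $\beta\in(0,1)$, independent of $l$ and $y$, such that the law of $l_*$ dominates $\beta$ times Lebesgue measure on $J_y$. By (\ref{over}) we can then fix $\varepsilon>0$ so that the expected value of $e^{\varepsilon(l_*-y)}$ is always at most $1+\beta/2$.

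\medskip
{\bf Contraction:} For $y \geq 1$ put
$$N(y) = \inf_{c\in\Real}\ \sup_{l\geq y}\,e^{-\varepsilon(l-y)}|h(l)-c|.$$
Choose $D$ with $3e^{-\varepsilon D}\leq1/2$, and let $y\geq 1+D$. Suppose that $|h(l)-c|\leq Ne^{\varepsilon(l-y)}$ for all $l\geq y$. Put
$$c'=c+\beta\int_{J_y}(h(t)-c)\,dt.$$
Then $|c'-c|\leq(1+\beta/2)N\leq 2N$.

For $y-D\leq l<y$, the difference $h(l)-c'$ is the integral of $h-c$ against a positive measure, namely the law of $l_*$ minus $\beta$ times Lebesgue measure on $J_y$. Therefore
$$|h(l)-c'|\leq N\left(1+\tfrac\beta2-\beta\right)=\left(1-\tfrac\beta2\right)N.$$
For $l\geq y$ we have
$$|h(l)-c'|\leq3Ne^{\varepsilon(l-y)}\leq\tfrac12Ne^{\varepsilon(l-(y-D))}.$$
Together these give $N(y-D)\leq(1-\beta/2)N(y)$.

The growth bound on $h$ gives $N(y)=O(e^{\eta y})$ for every $\eta>0$. Choose $\eta$ with $(1-\beta/2)e^{\eta D}<1$. Then $N(1)\leq(1-\beta/2)^jN(1+jD)\to0$, so $h$ is constant on $[1,\infty)$. As $h$ is harmonic and every step moves up by at least $a_0$, it is constant on $(0,\infty)$. \eproof

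{\bf Proof of the Main Theorem:} By (\ref{bas}) and (\ref{bk}), condition (2) implies condition (1). For the converse, let $\mathcal I\subset\F$ be the vector space of functions that satisfy (1). By Corollary \ref{square} it lies in the kernel of $(1-T)^2$ on $\F$. By Proposition \ref{liouville} the kernel of $1-T$ has dimension one, so $\dim\mathcal I\leq2$. As $\mathcal I$ contains the linearly independent functions $b$ and $H_n$, they span it. \eproof

{\bf Proof of Corollary \ref{moments}:} By Lemma \ref{growth}, the function $\sum_{k=2}^rc_kF_{n,k}$ lies in $\F$ and is not a combination of $F_{n,0}$ and $F_{n,1}$. So it fails condition (1). The statement on $A(X)$ follows from $A=M_2/2M_1$, since $M_1=\Vol(T_1(X))$. \eproof

\section{Billiard identities}
We now prove Theorem \ref{billiard}. Let $n=2m+1$. The boundary planes of $\tilde X$ cut off open round disks in $\Sph^{2m}$. These have disjoint closures, and their union has full measure.

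On $m$-forms in dimension $2m$, both the $L^2$ inner product and the condition of being coclosed are conformally invariant. For a disk $D$, let $\Ha(D)$ be the Hilbert space of real $L^2$ $m$-forms on $D$ that are closed and coclosed. When $D$ is identified with the unit ball of $\Real^{2m}$, these forms have harmonic coefficients. So $\Ha(D)$ has an orthonormal basis $\{\phi_j\}$ of homogeneous polynomial forms. Extending forms by zero, let $\Ha$ be the orthogonal sum of the spaces $\Ha(D)$ over all our disks.

\begin{lemma}
There is an orthogonal involution $\mathcal S$ of $\Ha$ such that $\mathcal S\phi=r^*\phi$ for $\phi\in\Ha(D)$, where $r$ is the reflection in $\partial D$.
\label{inv}
\end{lemma}

{\bf Proof:} The space of $L^2$ $m$-forms on $\Sph^{2m}$ is the orthogonal sum of the closed and the coclosed forms. Let $\mathcal S$ be $1$ on the first summand and $-1$ on the second.

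Let $\phi\in\Ha(D)$ be smooth up to $\partial D$. The form $\phi+r^*\phi$ is closed on both sides of $\partial D$, and its pullbacks to $\partial D$ from the two sides agree. So it is closed on the sphere. As $r$ reverses orientation, $*(\phi-r^*\phi)=*\phi+r^*(*\phi)$, which is closed for the same reason. Hence $\mathcal S\phi=r^*\phi$, and by density this holds on all of $\Ha(D)$.

The form $r^*\phi$ vanishes on $D$, and is closed and coclosed on each of the other disks. As the disks have full measure, it belongs to $\Ha$. \eproof

Consider a cycle $(P_0,\ldots,P_{2k-1})$, where now $P_0$ denotes any boundary plane of $\tilde X$, and let $D_0$ be the disk cut off by $P_0$. The element $\gamma=r_0\cdots r_{2k-1}$ maps $\overline{D_0}$ into $D_0$, so $\gamma^*$ acts on $\Ha(D_0)$. The norms $\|\gamma^*\phi_j\|$ decay exponentially in the degree of $\phi_j$. Therefore $\gamma^*$ is of trace class.

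\begin{lemma}
The trace of $\gamma^*$ on $\Ha(D_0)$ is $\Theta(\gamma)$.
\label{trace}
\end{lemma}

{\bf Proof:} Identify $D_0$ with the unit ball so that the attracting fixed point of $\gamma$ is $0$. For homogeneous $\phi$, the form $\gamma^*\phi$ is $J_\gamma^*\phi$ plus terms of higher degree. So we need the trace of $J_\gamma^*$ on the space $\Ha_{\rm pol}$ of closed and coclosed polynomial $m$-forms.

Let $\mathcal A^j$ be the space of polynomial $j$-forms and $\mathcal Z^j$ its subspace of closed forms. The trace on $\mathcal A^j$ is $t_j=\tr\Lambda^jJ_\gamma/\det(1-J_\gamma)$. By the Poincar\'e lemma, the trace on $\mathcal Z^{m+1}$ is $t_{m+1}-t_{m+2}+\cdots$. As $J_\gamma$ is an orientation-preserving similarity, it commutes with the maps in the sequence
$$0\longrightarrow\Ha_{\rm pol}\longrightarrow\mathcal A^m\xrightarrow{\ (d,\,d*)\ }\mathcal Z^{m+1}\oplus\mathcal Z^{m+1}\longrightarrow0.$$
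This sequence is exact. Indeed, given $d\alpha\in\mathcal Z^{m+1}$, choose a polynomial form $\psi$ whose Hodge Laplacian is $\alpha$. Then $\phi=d^*d\psi$ satisfies $d\phi=d\alpha$ and $d*\phi=0$. Applying $*$ gives the second summand. So the trace is $t_m-2(t_{m+1}-t_{m+2}+\cdots)=\Theta(\gamma)$. \eproof

Identify $D_0$ with $P_0$ by orthogonal projection. Let $\kappa_\gamma$ be the density, with respect to hyperbolic volume on $P_0$, of the sum of pointwise inner products $\sum_j\langle\gamma^*\phi_j,\phi_j\rangle$. It does not depend on the basis, and by Lemma \ref{trace}
\begin{equation}
\int_{P_0}\kappa_\gamma=\Theta(\gamma).
\label{int}
\end{equation}
To evaluate it at $x\in P_0$, identify $D_0$ with the unit ball so that $x$ corresponds to $0$. Only the constant forms $\phi_j$ are non-zero at $0$, and there the hyperbolic metric is twice the Euclidean one. So, with $\omega$ the Euclidean volume of the ball,
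\begin{equation}
\kappa_\gamma(x)=\frac{\tr\Lambda^md\gamma(0)}{4^m\omega}.
\label{density}
\end{equation}

\begin{lemma}
For fixed $k$, the sum of $|\kappa_\gamma(x)|$ over the cycles of period $2k$ that start at $P_0$ is bounded, uniformly in $x\in P_0$.
\label{abs}
\end{lemma}

{\bf Proof:} Let $L=d(x,\gamma x)$. In the visual metric from $x$, the derivative of $\gamma$ at the point $0\in D_0$ has norm $(\cosh L-\sinh L\cos\theta)^{-1}$. Here $\theta$ is the angle at $x$ between the directions of $0$ and $\gamma^{-1}x$. The point $\gamma^{-1}x$ lies in the half-space cut off by $P_{2k-1}$, so $\theta\geq\pi/2$. On $D_0$ the visual and Euclidean metrics are comparable. Hence (\ref{density}) gives $|\kappa_\gamma(x)|\lesssim e^{-mL}$.

Folding the segment $[x,\gamma x]$ into $\tilde X$ gives a closed polygon $x,x_1,\ldots,x_{2k-1},x$ of perimeter $L$, with $x_j\in P_j$. Move each $x_j$ a bounded distance to a point of the orbit of $x$. These orbit points determine the cycle up to boundedly many choices.

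Let $t_j$ be the distance from $x_j$ to the union of $\{x\}$ and the segments $[x,x_i]$, $i<j$. In a tree, $\sum t_j$ would be the length of the subtree spanned by the vertices, which is at most half the perimeter. By tree approximation (see \cite[Chapter 2]{GH90}), $\sum t_j\leq L/2+O(1)$ in $\Hyp^n$.

Now count the polygons of perimeter at most $L$, for $L \geq 1$. Given $x_1,\ldots,x_{j-1}$, there are $O(L)$ choices, up to bounded error, for the point of the union nearest to $x_j$. There are then $O(L)$ choices for the integer part of $t_j$, and $O(e^{\delta(X)t_j})$ choices for $x_j$. So the number of cycles with perimeter at most $L$ is $O(L^{4k}e^{\delta(X)L/2})$. As $\delta(X)<2m$, the sum of $e^{-mL}$ converges. \eproof

{\bf Proof of Theorem \ref{billiard}:} Enumerate the disks, and let $\Pi_N$ be the projection of $\Ha$ onto the first $N$ summands. By Lemma \ref{inv}, $(\Pi_N\mathcal S\Pi_N)^{2k}$ converges strongly to $\mathcal S^{2k}=1$. Its block from $\Ha(D_0)$ to itself is the sum of $\gamma^*$ over the cycles of period $2k$ that start at $P_0$ and use only the first $N$ planes.

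Apply this to the constant forms in the ball centered at $x\in P_0$, and evaluate at the center, which is a bounded functional on $\Ha(D_0)$. By (\ref{density}) and Lemma \ref{abs},
$$\sum_{\text{cycles starting at }P_0}\kappa_\gamma(x)=\frac{1}{4^m\omega}\binom{2m}{m}=\frac{2}{\Vol(\Sph^{2m})}.$$
We integrate this over $\partial X$. The group $\pi_1(X)$ acts freely on cycles, so the integral unfolds, and Lemma \ref{abs} justifies exchanging sum and integral. By (\ref{int}) and the Gauss--Bonnet theorem,
$$\sum_{\mathcal B_{2k}}\Theta(\gamma)=\frac{2\Vol(\partial X)}{\Vol(\Sph^{2m})}=|\chi(\partial X)|,$$
with absolute convergence.

For $n=3$, the map $J_\gamma$ is multiplication by $q=e^{-\lambda(\gamma)}$, and
$$\Theta(\gamma)=\frac{q+\bar q-2|q|^2}{|1-q|^2}=2\operatorname{Re}\frac{1}{e^{\lambda(\gamma)}-1}.$$
Finally, the cycles of period $2$ are the oriented orthogeodesics, and for these $J_\gamma$ is the scalar $e^{-2l}$. So $\Theta$ is a continuous function of $l$ which is $O(e^{-(n-1)l})$. By the Main Theorem and Lemma \ref{growth} it is a multiple of $b$, and the case $k=1$ is Basmajian's identity. \eproof

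\end{document}
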